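\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}

\title[The full Beurling--Ahlfors operator on the lattice]
{The exact $\ell^p$ norm of the full Beurling--Ahlfors operator on the lattice for large $p^\star$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the full discrete Beurling--Ahlfors operator has norm exactly $p^\star-1$ on $\ell^p(\Z^2)$ once $p^\star=\max\{p,p/(p-1)\}$ exceeds an absolute constant. More generally, second-order Riesz transforms on $\Z^N$ with arbitrary complex symmetric coefficients obey the sharp Euclidean bound as soon as $\log p^\star\ge c\sqrt N\log N$. This range is optimal up to the value of $c$, already for real coefficients. The proof passes from the continuum to the lattice in a single martingale step, in which differential subordination may fail by a factor of order $\log p^\star$.
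\end{abstract}

\maketitle

\section{Introduction}

Burkholder's constant $p^\star-1$ for martingale transforms \cite{Bu84,Bu91} is also the norm of the real and of the imaginary part of the Beurling--Ahlfors operator in the plane. The upper bound is due to Nazarov--Volberg \cite{NV}, see also Ba\~nuelos--M\'endez-Hern\'andez \cite{BMH}, and the lower bound to Geiss--Montgomery-Smith--Saksman \cite{GMSS}. Iwaniec's conjecture that the full operator has the same norm was proved in September 2026 by Agazzi et al.\ \cite{A+}.

Less is known for the Riesz transforms built from finite differences on $\Z^N$. The bound $p^\star-1$ for diagonal coefficient matrices was found by Domelevo--Petermichl \cite{DP14} and given a probabilistic proof in \cite{ADP}. In \cite{DP26} Domelevo and Petermichl reached matrices with at most one non-zero entry in each row, and with them the imaginary part of the discrete Beurling--Ahlfors operator. For the full operator they record $2(p^\star-1)$ as the best available estimate.

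Lower bounds pass from the continuum to the lattice by scaling, but upper bounds do not. Ba\~nuelos--Kwa\'snicki \cite{BK} overcame this for the discrete Hilbert transform by factoring out a probability kernel. Ba\~nuelos--Kim \cite{BKim} conjectured that sampling the kernels of second-order Riesz transforms, or of the Beurling--Ahlfors operator, also preserves the norm. Tang--Xu \cite{TX} disproved the first of these conjectures for fixed $p$ in high dimension. In \cite{BKim,TX} the lattice operator is written as an operator of known norm plus a summable kernel, and the triangle inequality then loses an additive constant.

We show that for large $p^\star$ nothing is lost. This determines the norm of the full discrete Beurling--Ahlfors operator in that range, in both discretisations, and removes all structural assumptions on the coefficient matrix. We also show that for general matrices a restriction on $p$ is necessary, and we find its order in the dimension.

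Burkholder's method majorises $V=|w|^p-(p^\star-1)^p|z|^p$ by a function $U$ and discards the gap $U-V$ at the end. We spend this gap on one last jump, which need not be subordinate. The jump realises the summable error kernel, in the way that modulated jumps produce multipliers in Ba\~nuelos--Bogdan \cite{BB}. It starts from the midpoint of two values of the function; the use of such fictitious midpoints comes from \cite{DP26}.

\section{Notations and main results}

\subsection{Notations and operators}

Throughout, $N\ge2$, functions are complex valued, $1<p<\infty$ and $C_p=p^\star-1$. Constants implied by $\lesssim$ are absolute. As in \cite{DP26} we put
\[
\partial_i^\pm f(x)=\pm\bigl(f(x\pm e_i)-f(x)\bigr),\qquad
\Delta=\sum_i\partial_i^+\partial_i^-,\qquad
R_i^\pm=\partial_i^\pm(-\Delta)^{-1/2}.
\]
For a complex symmetric matrix $A=(a_{ij})$ let
\[
R_A^2=\sum_{i,j}a_{ij}R_i^+R_j^-,\qquad
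\nu(A)=\max\{|v^\top Av|:\ v\in\R^N,\ |v|=1\}.
\]
For real $A$, the number $\nu(A)$ is the operator norm. The symbol of $R_A^2$ is
\[
m_A(\theta)=-\frac{\xi^\top A\bar\xi}{|\xi|^2},\qquad \xi_j=e^{i\theta_j}-1 .
\]
Splitting $\xi$ into real and imaginary parts gives $|m_A|\le\nu(A)$. The Euclidean counterpart $S_A$ acts on $\R^N$ and has symbol $-\theta^\top A\theta/|\theta|^2$. We write $\|T\|_p$ for operator norms. A convolution operator has the same norm at dual exponents, so we may take $p\le2$ in all proofs.

The discrete Beurling--Ahlfors operator is $B=B_{\mathfrak r}+iB_{\mathfrak i}$, where
\[
B_{\mathfrak r}=R_1^+R_1^--R_2^+R_2^-,\qquad B_{\mathfrak i}=-R_1^+R_2^--R_1^-R_2^+ .
\]
Thus $B=R^2_{A_0}$ with $v^\top A_0v=(v_1-iv_2)^2$ and $\nu(A_0)=1$. The operator $-S_{A_0}$ is the classical Beurling--Ahlfors transform. Its sampled version $B_{\rm dis}$ is convolution on $\Z^2$ with $-\pi^{-1}(x_1+ix_2)^{-2}\mathbf 1_{x\ne0}$.

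\subsection{Main results}

\begin{theorem}\label{thm:B}
There is an absolute constant $p_0$ such that, for $p^\star\ge p_0$,
\[
\|B\|_p=\|B_{\rm dis}\|_p=p^\star-1 .
\]
\end{theorem}

The constant $p_0$ is effective, but our argument makes it large and we have not computed it. We do not settle the range $2<p^\star<p_0$. The upper bound for $B$ is a case of the following theorem.

\begin{theorem}\label{thm:main}
There is an absolute constant $c_1$ such that every complex symmetric $N\times N$ matrix $A$ satisfies
\begin{equation}\label{eq:main}
\|R_A^2\|_p\le\nu(A)(p^\star-1)\qquad\text{whenever}\quad \log p^\star\ge c_1\sqrt N\log N .
\end{equation}
Equality holds if $A$ is real and both $\pm\nu(A)$ are eigenvalues. For all $1<p<\infty$,
\begin{equation}\label{eq:allp}
\|R_A^2\|_p\le\nu(A)\Bigl(p^\star-1+c_1\bigl(\sqrt N\log N\bigr)^{|1-2/p|}\Bigr).
\end{equation}
\end{theorem}

On $\R^N$ the bound $\nu(A)(p^\star-1)$ holds for all $p$. On the lattice, neither the order of the threshold in \eqref{eq:main} nor the power of $N$ in \eqref{eq:allp} can be lowered.

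\begin{theorem}\label{thm:lower}
{\rm(a)} For all $N$ and $p$ there is a real symmetric $A$ with $\nu(A)\le1$ and $\|R_A^2\|_p\ge\frac18N^{|1/p-1/2|}$.

{\rm(b)} There are absolute constants $c_2>0$ and $N_0$ such that, if $N\ge N_0$ and
\[
3\le p^\star\le\exp\bigl(c_2\sqrt N\log N\bigr),
\]
then some real symmetric $A$ with $\nu(A)\le1$ has $\|R_A^2\|_p>p^\star-1$.
\end{theorem}

A bound valid for all $p$ and $N$ therefore needs a stronger hypothesis on $A$. A short addition to the argument of \cite{DP26} gives the following one, which contains \cite[Theorem~2]{DP26}.

\begin{proposition}\label{prop:rows}
If $A$ is complex symmetric and $\sum_j|a_{ij}|\le1$ for each $i$, then $\|R_A^2\|_p\le p^\star-1$ for all $1<p<\infty$.
\end{proposition}

\begin{remark}\label{rem:dL}
All our lower bounds use de Leeuw's principle \cite{dL} in the following form. Let $m$ be an $\ell^p(\Z^N)$ multiplier, continuous on $\T^N\setminus\{0\}$, and let $\Gamma$ be a product of Euclidean spaces, tori and finite abelian groups. Let $\theta_\varepsilon:\widehat\Gamma\to\T^N$ be translates of continuous homomorphisms, each non-zero almost everywhere. If $m\circ\theta_\varepsilon\to\widetilde m$ almost everywhere along a sequence $\varepsilon\to0$, then the multiplier norm of $\widetilde m$ on $L^p(\Gamma)$ is at most that of $m$. Indeed, translation, mollification and bounded pointwise limits do not increase multiplier norms, and for continuous symbols neither does composition with a homomorphism \cite[Appendix~B]{EG}.

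Take $\theta_\varepsilon(\zeta)=\varepsilon\zeta$. Then $\|B\|_p\ge\|S_{A_0}\|_p\ge C_p$ by Lehto's classical bound (see \cite{A+}). Restricting $\zeta$ to the plane of two eigenvectors gives the equality case of Theorem~\ref{thm:main}, since $\|S_{\operatorname{diag}(1,-1)}\|_p=C_p$ by \cite{NV,GMSS}.
\end{remark}

\section{Heat extensions and comparison with the continuum}\label{sec:heat}

In this section $\nu(A)\le1$. The real and imaginary parts of $A$ are then contractions, so $|a_{ij}|\le2$ and $\sum|a_{ij}|^2\le2N$.

\subsection{The two heat kernels}

Let $H_t=e^{t\Delta}\delta_0$ on $\Z^N$ and $\gamma_t(y)=(4\pi t)^{-N/2}e^{-|y|^2/4t}$ on $\R^N$. Let $Q=[-\frac12,\frac12]^N$ and $\Lambda=\mathbf 1_Q*\mathbf 1_Q$; the integer translates of $\Lambda$ add up to $1$. Define on $\Z^N$
\[
d_t=\sum_{i,j}a_{ij}\partial_i^+\partial_j^-H_t,\qquad
c_t=\Bigl(\Lambda*\sum_{i,j}a_{ij}\partial_i\partial_j\gamma_t\Bigr)\Big|_{\Z^N}.
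\]
Both functions are even and have sum zero. The kernel of $R_A^2$ is $\int_0^\infty d_t\,dt$.

\begin{lemma}\label{lem:kernels}
We have
\begin{align}
\|d_t\|_1+\|c_t\|_1&\lesssim\min\{\sqrt N\,t^{-1},\,N^2t^{-1/2}\}&&(t>0),\label{eq:k1}\\
\sum_x|x|\bigl(|d_t(x)|+|c_t(x)|\bigr)&\lesssim N(t^{-1/2}+t^{-3/4})&&(t>0),\label{eq:k2}\\
\|d_t-c_t\|_1&\lesssim N^3t^{-3/2}&&(t\ge1).\label{eq:k3}
\end{align}
\end{lemma}

\begin{proof}
Write $h_t$, $g_t$, $\lambda$ for the one-dimensional factors of $H_t$, $\gamma_t$, $\Lambda$. The function $h_t(n)=e^{-2t}I_{|n|}(2t)$ decreases in $|n|$, has variance $2t$, and satisfies $h_t(n-1)-h_t(n+1)=nh_t(n)/t$. Hence $|\partial^\pm h_t(n)|\le|n|h_t(n)/t$ for $n\neq0$, while $|\partial^\pm h_t(0)|\le\min\{h_t(0),1/t\}$. It follows that $\sum_n(\partial^\pm h_t)^2/h_t\le3/t$.

Let $X^+,X^-$ be independent with law $H_{t/2}$, and put $\eta_i^\pm=(\partial^\pm h_{t/2}/h_{t/2})(X_i^\pm)$. These $2N$ variables are independent and centred, with variance at most $6/t$. Since $d_t=\sum a_{ij}\,\partial_i^+H_{t/2}*\partial_j^-H_{t/2}$, Cauchy--Schwarz gives for $\varphi\ge0$
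\[
\sum_x\varphi|d_t|\le\E\,\varphi(X^++X^-)\Bigl|\sum a_{ij}\eta_i^+\eta_j^-\Bigr|
\lesssim\frac{\sqrt N}t\Bigl(\sum_x\varphi^2H_t\Bigr)^{1/2}.
\]
Under the measure $\gamma_t$, the quotient $\sum a_{ij}\partial_i\partial_j\gamma_t/\gamma_t$ has the law of $(Z^\top AZ-\operatorname{tr}A)/2t$ with $Z$ standard Gaussian. Its $L^2$ norm is at most $\sqrt N/t$, so
\[
\sum_x\varphi|c_t|\le\frac{\sqrt N}t\Bigl(\sum_x\varphi^2\,(\Lambda*\gamma_t)\Bigr)^{1/2}.
\]
The choice $\varphi=1$ gives the first bound in \eqref{eq:k1}. The choice $\varphi=|x|$ gives \eqref{eq:k2}, because $\sum_nn^2\lambda(n-u)\le u^2+|u|$.

The second bound in \eqref{eq:k1} matters only for $t\le1$. Clearly $\|d_t\|_1\le8N^2$. Since $\sum_n|\lambda'(n-u)|=2$ for almost every $u$, the first two derivatives of $\lambda*g_t$ have $\ell^1(\Z)$ norms at most $2$ and $2\|g_t'\|_1\lesssim t^{-1/2}$. Thus $\|c_t\|_1\lesssim N^2t^{-1/2}$.

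Finally let $t\ge1$. Let $\alpha$ be one of $h_t$, $\partial^\pm h_t$, $\partial^+\partial^-h_t$, let $m\in\{0,1,2\}$ be its order, and let $\beta=(\lambda*g_t)^{(m)}|_\Z$. Then $\|\beta\|_1\le\|g_t^{(m)}\|_1\lesssim t^{-m/2}$. By Poisson summation the Fourier series of $\alpha-\beta$ is
\[
r(\theta)=\sigma(\theta)e^{-2t(1-\cos\theta)}-\sum_{\omega\in\theta+2\pi\Z}(i\omega)^m\Bigl(\frac{\sin(\omega/2)}{\omega/2}\Bigr)^2e^{-t\omega^2},
\]
where $\sigma(\theta)=(i\theta)^m(1+O(\theta))$ is a trigonometric polynomial. For $|\theta|\le\pi$ the terms $\omega\ne\theta$ are exponentially small in $t$. Taylor expansion of the other two terms gives $|r|+t^{-1/2}|r'|\lesssim t^{-(m+1)/2}e^{-ct\theta^2}$ with an absolute $c>0$. By Cauchy--Schwarz and Parseval,
\[
\|\alpha-\beta\|_1\lesssim t^{1/4}\bigl(\|r\|_2+t^{-1/2}\|r'\|_2\bigr)\lesssim t^{-(m+1)/2}.
\]
The coefficient of $a_{ij}$ in $d_t$ is a tensor product of $N$ functions $\alpha$ of total order two, and in $c_t$ it is the product of the corresponding $\beta$. Factors of order zero have norm exactly $1$. Exchanging one factor at a time costs $O(Nt^{-3/2})$ in total, and summing over $i,j$ gives \eqref{eq:k3}.
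\end{proof}

\subsection{The remainder}

We extend lattice functions to $\R^N$ with a heavy-tailed kernel. Put
\[
s_j=N^{16j},\qquad q_j=\mathbf 1_Q*\gamma_{s_j},\qquad q=\sum_{j\ge1}2^{-j}q_j,
\]
\[
\Pi f(y)=\sum_xq(y-x)f(x),\qquad \Pi^*F(x)=\int q(y-x)F(y)\,dy .
\]
Since $\sum_xq(y-x)=\int q=1$, both maps are contractions for every $p$. The shells $\Sigma_j=\{x\in\Z^N:s_{j-1}\le|x|^2<s_j\}$, $j\ge1$, partition $\Z^N\setminus\{0\}$. We call $E\in\ell^1(\Z^N)$ a \emph{remainder of size $K$} if
\[
E(-x)=E(x),\qquad\sum_xE(x)=0,\qquad\sum_{x\in\Sigma_j}|E(x)|\le2^{-j}K\quad(j\ge1).
\]

\begin{lemma}\label{lem:rem}
We have $R_A^2f=\Pi^*S_A\Pi f+E*f$, where $E$ is a remainder of size $O(\sqrt N\log N)$.
\end{lemma}

\begin{proof}
The operator $S_A$ is convolution with $\int_0^\infty\sum a_{ij}\partial_i\partial_j\gamma_t\,dt$. By the semigroup property, the kernel of $\Pi^*S_A\Pi$ is $\int_0^\infty\Theta(t)c_t\,dt$, where $\Theta(t)=\sum_{j,l\ge1}2^{-j-l}\mathbf 1_{s_j+s_l\le t}$. Hence $E=E'+E''$ with
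\[
E'=\int_0^\infty(d_t-c_t)\,dt,\qquad E''=\int_0^\infty(1-\Theta(t))\,c_t\,dt .
\]
The estimates below show that both integrals converge absolutely in $\ell^1$, so both are even and have sum zero.

Split the first integral at $N^{-4}$ and $N^{16}$. By \eqref{eq:k1} and \eqref{eq:k3}, $\int_0^\infty\|d_t-c_t\|_1dt\lesssim\sqrt N\log N$, which handles $\Sigma_1$. For $j\ge2$, use \eqref{eq:k2} and Chebyshev's inequality when $t\le s_{j-1}^{1/2}$, and \eqref{eq:k3} otherwise:
\[
\sum_{\Sigma_j}|E'|\lesssim N^3s_{j-1}^{-1/4}=N^{7-4j}\le2^{1-j}.
\]

For $E''$ let $J_0=(0,s_1]$ and $J_i=(s_i,s_{i+1}]$ for $i\ge1$. On $J_i$ we have $1-\Theta\le2^{2-i}$, and \eqref{eq:k1} gives $\int_{J_i}\|c_t\|_1dt\lesssim\sqrt N\log N$. If $i\le j-3$, then \eqref{eq:k2} gives
\[
\int_{J_i}\sum_{\Sigma_j}|c_t|\,dt\lesssim N(s_{i+1}/s_{j-1})^{1/2}\le4^{-(j-i-2)}.
\]
Therefore
\[
\sum_{\Sigma_j}|E''|\lesssim\sum_{i\le j-3}2^{-i}4^{i-j}+\sqrt N\log N\sum_{i\ge j-2}2^{-i}\lesssim2^{-j}\sqrt N\log N.\qedhere
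\]
\end{proof}

\section{The Burkholder functional and the last jump}

\subsection{The Burkholder functional}

For $1<p<2$ and $z,w\in\C$ let
\[
V(z,w)=|w|^p-C_p^p|z|^p,\qquad U(z,w)=p^{2-p}\bigl(|w|-C_p|z|\bigr)\bigl(|z|+|w|\bigr)^{p-1}.
\]
Burkholder \cite{Bu91} proved that $V\le U$, and that $t\mapsto U(z+th,w+tk)$ is concave whenever $|k|\le|h|$. In particular $U$ is concave in $z$.

\begin{lemma}\label{lem:cont}
If $\nu(A)\le1$ and $F\in L^1\cap L^2(\R^N)$, then $\int U(F,S_AF)\le0$.
\end{lemma}

We claim no novelty for this lemma. For $A=A_0$ it is the inequality of \cite{A+}. To cover all $A$ we give a proof by the decomposition of Br\'ezis--Strauss \cite{BS}. That method was brought to Riesz transforms by Ouyang--Spector--Stockdale \cite{OSS}. Ba\~nuelos--Hormozi--Volberg \cite{BHV} use it to find the weak-type norm of $S_A$, and point out its role in Iwaniec's problem.

\begin{proof}
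Let $L(z,w)=|w|^2-|z|^2$ if $|z|+|w|\le1$, and $L(z,w)=1-2|z|$ otherwise. As in \cite{BMS}, direct integration shows that $\int_0^\infty t^{p-1}L(z/t,w/t)\,dt$ is a positive constant times $U(z,w)$. With $|L|$ in place of $L$, the integral is at most a constant times $(|z|+|w|)^p$. By Fubini's theorem it suffices to show $\int L(F,S_AF)\le0$. Note that $L\le1-2|z|$ everywhere, and $L\le|w|^2-|z|^2$ when $|z|\le1$.

By Nash's inequality the convex functional $\int(\frac12|\nabla u|^2+|u|-\operatorname{Re}F\bar u)$ is coercive on $H^1\cap L^1$, and so it has a minimiser $u$. Let $\Omega=\{u\ne0\}$ and $\mu=F+\sum_i\partial_i^2u$. The Euler--Lagrange condition says that $|\mu|\le1$, and that $\mu=u/|u|$ on $\Omega$. Test $\mu$ against $\phi=u(|u|^2+\varepsilon)^{-1/2}$. Since $\operatorname{Re}\nabla u\cdot\nabla\bar\phi\ge0$, the limit $\varepsilon\to0$ yields $|\Omega|\le\int_\Omega|F|$.

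As $u\in H^2_{\rm loc}$, its second derivatives vanish almost everywhere off $\Omega$. Hence $\mu=F$ there, so $\mu\in L^2$ and $u\in H^2$. Also $S_AF-S_A\mu=\sum a_{ij}\partial_i\partial_ju$ vanishes off $\Omega$. Using $\|S_A\mu\|_2\le\|\mu\|_2$ we get
\[
\int L(F,S_AF)\le\int_{\Omega^c}\bigl(|S_A\mu|^2-|\mu|^2\bigr)+\int_\Omega(1-2|F|)\le2|\Omega|-2\int_\Omega|F|\le0.\qedhere
\]
\end{proof}

The next lemma measures how far a final jump may depart from subordination.

\begin{lemma}\label{lem:jump}
Let $\kappa\ge1$ and $C_p\ge e^{10\kappa}$. If $z,w,h,k\in\C$ and $|k|\le\kappa|h|$, then
\[
\tfrac12V(z+h,w+k)+\tfrac12V(z-h,w-k)\le U(z,w).
\]
\end{lemma}

We postpone its proof to Subsection~\ref{sec:jump}.

\subsection{The sharp $\ell^p$ bounds}

\begin{proposition}\label{prop:transfer}
Let $\nu(A)\le1$ and $Tf=\Pi^*S_A\Pi f+E*f$, where $E$ is a remainder of size $K\ge1$. If $C_p\ge e^{40K}$, then $\|T\|_p\le C_p$.
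\end{proposition}

\begin{proof}
We first couple the probability measure $q(y-\cdot)$ on $\Z^N$ with itself. For $\xi\in\Sigma_j$ the overlap
\[
o(\xi)=\int\min\{q_j(y),q_j(y-\xi)\}\,dy=1-\tfrac12\|q_j-q_j(\cdot-\xi)\|_1
\]
is at least $\frac12$, because $\|\partial_1\gamma_s\|_1=(\pi s)^{-1/2}$ and $|\xi|^2<s_j$. For $y\in\R^N$ and $x-x'\in\Sigma_j$ put
\[
\pi_y(x,x')=\frac{|E(x-x')|}{2K}\cdot\frac{\min\{q_j(y-x),q_j(y-x')\}}{o(x-x')}.
\]
Then $\sum_{x'\ne x}\pi_y(x,x')\le\sum_j2^{-j}q_j(y-x)=q(y-x)$. Choose $\pi_y(x,x)\ge0$ to make the full sum equal to $q(y-x)$. Now $\pi_y$ is a symmetric probability measure on $\Z^N\times\Z^N$, and
\begin{equation}\label{eq:marg}
\sum_{x'}\pi_y(x,x')=q(y-x),\qquad\int\pi_y(x,x')\,dy=\frac{|E(x-x')|}{2K}\quad(x\ne x').
\end{equation}

Let $p<2$, let $f$ be finitely supported, and put $F=\Pi f$. Write $E=\sigma|E|$ with $\sigma$ even and unimodular, and define
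\[
W_y(x,x')=S_AF(y)+2K\sigma(x-x')\bigl(f(x')-f(x)\bigr).
\]
By \eqref{eq:marg} and $\sum E=0$,
\[
\int\sum_{x'}\pi_y(x,x')W_y(x,x')\,dy=\Pi^*S_AF(x)+\sum_{x'}E(x-x')\bigl(f(x')-f(x)\bigr)=Tf(x).
\]
For fixed $x$ the left side is an average over $(y,x')$. Jensen's inequality gives
\[
\|Tf\|_p^p-C_p^p\|f\|_p^p\le\int\sum_{x,x'}\pi_y(x,x')\,V\bigl(f(x),W_y(x,x')\bigr)\,dy,
\]
where the right side converges absolutely since $S_AF\in L^p$.

The pairs $(x,x')$ and $(x',x)$ have equal weight. They contribute $V(z\pm h,w\pm k)$ with
\[
z=\frac{f(x)+f(x')}2,\quad h=\frac{f(x)-f(x')}2,\quad w=S_AF(y),\quad k=-4K\sigma(x-x')h .
\]
The $\pi_y$-mean of $z$ is $F(y)$. Apply Lemma~\ref{lem:jump} with $\kappa=4K$, then concavity of $U$ in $z$, then Lemma~\ref{lem:cont}:
\[
\|Tf\|_p^p-C_p^p\|f\|_p^p\le\int\sum_{x,x'}\pi_y(x,x')\,U\Bigl(\frac{f(x)+f(x')}2,S_AF(y)\Bigr)dy\le\int U(F,S_AF)\le0.\qedhere
\]
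\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Normalise $\nu(A)=1$. Lemma~\ref{lem:rem} and Proposition~\ref{prop:transfer} give \eqref{eq:main}, and Remark~\ref{rem:dL} gives the equality case. By Lemma~\ref{lem:cont}, $\|\Pi^*S_A\Pi\|_p\le C_p$ for all $p$. Convolution with $E$ has norm $O(\sqrt N\log N)$ on $\ell^1$ and norm at most $2$ on $\ell^2$. The Riesz--Thorin theorem gives \eqref{eq:allp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For $B$ use Theorem~\ref{thm:main} and Remark~\ref{rem:dL}. For $-B_{\rm dis}$ take $A=A_0$ and identify $\Z^2$ with $\Z+i\Z$. The decomposition of Lemma~\ref{lem:rem} holds with the same $E''$, and with $E'$ replaced by
\[
\frac{\mathbf 1_{x\ne0}}{\pi x^2}-\Bigl(\Lambda*\mathrm{p.v.}\frac1{\pi y^2}\Bigr)(x).
\]
This function is $O(|x|^{-3})$ and changes sign under $x\mapsto ix$. Hence it is a remainder of bounded size, and Proposition~\ref{prop:transfer} applies. The kernel of $B+B_{\rm dis}$ is summable with sum zero, so the symbols of $B$ and $-B_{\rm dis}$ have the same scaling limit. Remark~\ref{rem:dL} gives the lower bound.
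\end{proof}

\subsection{Proof of Lemma~\ref{lem:jump}}\label{sec:jump}

Write $C=C_p$, so that $p=1+1/C\le\frac32$. Put
\[
\mathcal G(a,b)=\tfrac12|a+b|^p+\tfrac12|a-b|^p-|a|^p\ge0 .
\]
Concavity of $t^{p/2}$ gives
\[
\mathcal G(a,b)\le(|a|^2+|b|^2)^{p/2}-|a|^p\le\min\bigl\{|b|^p,\tfrac p2|a|^{p-2}|b|^2\bigr\}.
\]
Convexity of $|a|^p$, whose Hessian is at least $p(p-1)|a|^{p-2}$, gives
\[
\mathcal G(a,b)\ge\max\bigl\{|b|^p-|a|^p,\ \tfrac p{2C}(|a|+|b|)^{p-2}|b|^2\bigr\}.
\]
We must show
\begin{equation}\label{eq:gap}
\mathcal G(w,k)-C^p\mathcal G(z,h)\le U(z,w)-V(z,w),
\end{equation}
and the right side is non-negative.

If $|h|\ge2|z|$, then $C^p\mathcal G(z,h)\ge\frac12C^p|h|^p\ge|k|^p$, so the left side is non-positive. Otherwise we may assume by homogeneity that $|z|=1$ and $|h|<2$.

Suppose that $|w|\ge\sqrt C$. Since $C^{1/4}\ge3\kappa^2$,
\[
\mathcal G(w,k)\le\tfrac p2C^{-1/4}\kappa^2|h|^2\le\tfrac p6|h|^2\le C^p\mathcal G(z,h),
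\]
and the left side of \eqref{eq:gap} is again non-positive.

Suppose finally that $|w|<\sqrt C$. From $1\le p^{2-p}\le e^{1/C}$ we get $U(z,w)\ge|w|^p-C(2e\sqrt C)^{1/C}$. As $e^a-e^b\ge a-b$ for $a\ge b\ge0$,
\[
U(z,w)-V(z,w)\ge C\bigl(C^{1/C}-(2e\sqrt C)^{1/C}\bigr)\ge\log\frac{\sqrt C}{2e}\ge5\kappa-2\ge3\kappa .
\]
On the other hand $\mathcal G(w,k)\le(2\kappa)^p\le2\kappa\,C^{1/C}\le3\kappa$. This proves \eqref{eq:gap}.\qed

\subsection{Proof of Proposition~\ref{prop:rows}}

The case $p=2$ follows from $\nu(A)\le1$, so let $p<2$. Let $X$ be the walk generated by $\Delta$, started from counting measure. For finitely supported $f$ put $M_t=(e^{(T-t)\Delta}f)(X_t)$. A jump of $X$ by $\pm e_i$ changes $M$ by a predictable amount $\delta_i^\pm$. Let $M^A$ be the compensated sum of the jumps $(A\delta^\pm)_i$, with $M_0^A=0$. By \cite[Lemma~3]{DP26} and linearity in $A$ and $f$,
\[
R_A^2f(x)=-\lim_{T\to\infty}\E[M_T^A\mid X_T=x].
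\]
Since $V\le U$ and $U(z,0)\le0$, it suffices to show that $U(M,M^A)$ is a supermartingale for each starting point.

The derivative of $U$ in $|w|$ is $p^{3-p}|w|(|z|+|w|)^{p-2}$, which is non-negative and increasing. So $U$ is convex in $w$. Mollification preserves this and Burkholder's concavity, and we may therefore take $U$ smooth. At a fixed point $(z,w)$ put
\[
\mathcal R(h,k)=U(z+h,w+k)-U(z,w)-\nabla U(z,w)\cdot(h,k).
\]
Then $\mathcal R(h,k)\le0$ for $|k|\le|h|$. By It\^o's formula we need $\sum_i\mathcal R(\delta_i,(A\delta)_i)\le0$ for all $\delta\in\C^N$.

Write $a_{ij}=\sigma_{ij}|a_{ij}|$ with $\sigma_{ij}=\sigma_{ji}$ unimodular. Convexity in $k$ and $\mathcal R(h,0)\le0$ bound the sum by
\[
\sum_{i,j}|a_{ij}|\,\mathcal R(\delta_i,\sigma_{ij}\delta_j)
=\sum_{i,j}|a_{ij}|\,\frac{\mathcal R(\delta_i,\sigma_{ij}\delta_j)+\mathcal R(\delta_j,\sigma_{ij}\delta_i)}2 .
\]
We finish with the midpoint argument of \cite{DP26}. The two points in each fraction lie on a line along which $\mathcal R$ is concave. The fraction is thus at most $\mathcal R(h,\sigma_{ij}h)\le0$, where $h=(\delta_i+\delta_j)/2$.\qed

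\section{Optimality of the range}

We prove Theorem~\ref{thm:lower}, taking $p\le2$. Let $\mathbb F=(\Z/2\Z)^d$ and $n=2^d$. On unused coordinates we set both the matrix entries and the frequencies equal to zero.

\subsection{Growth in the dimension}

If $N<4$, the identity matrix proves (a). Otherwise choose $d$ even with $N/4<n\le N$, and index $n$ coordinates by $u\in\mathbb F$. Split $v\in\mathbb F$ into halves $v',v''$, and put
\[
\chi_v(u)=(-1)^{u\cdot v},\qquad a=\frac1n\sum_{v\ne0}(-1)^{v'\cdot v''}\chi_v,\qquad A=\bigl(a(u+\tilde u)\bigr)_{u,\tilde u}.
\]
Then $A\mathbf 1=0$, and $A\chi_v=(-1)^{v'\cdot v''}\chi_v$ for $v\ne0$. So $\nu(A)=1$. With the term $v=0$ included, the sum defining $a$ would have modulus $\sqrt n$. Hence $|a|\ge n^{-1/2}-n^{-1}\ge\frac12n^{-1/2}$.

Apply Remark~\ref{rem:dL} with $\theta_\varepsilon(v)=(\pi\,u\cdot v+\varepsilon)_u$. At $v=0$ the symbol vanishes. At $v\ne0$ we have $\xi\to\chi_v-\mathbf 1$, and the symbol tends to $-\frac12(-1)^{v'\cdot v''}$. The limit operator is convolution with $-a/2$ on $\ell^p(\mathbb F)$. Testing it on $\delta_0$ gives
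\[
\|R_A^2\|_p\ge\tfrac14n^{1/p-1/2}\ge\tfrac18N^{1/p-1/2},
\]
which is (a).

\subsection{A kernel of mass $\sqrt N\log N$}

Let $N$ be large. Choose powers of two $k\le n$ with $N^{1/3}/2<k\le N^{1/3}$ and $N/4<nk\le N/2$. Let $\mathsf H_m$ be the symmetric orthogonal Sylvester--Hadamard matrix of order $m$, whose entries are $\pm m^{-1/2}$. Put
\[
Z=\tfrac12(\mathsf H_k-\operatorname{diag}\mathsf H_k),\qquad
Y=\frac12\begin{pmatrix}0&0&0\\0&\mathsf H_{n/4}&-\mathsf H_{n/4}\\0&-\mathsf H_{n/4}&\mathsf H_{n/4}\end{pmatrix},\qquad A'=Z\otimes Y .
\]
Here $Y$ is indexed by $\mathbb F$, with $0$ in the first block, which has size $n/2$. All three matrices are symmetric contractions, and the rows of $Y$ have sum zero.

Let $G=\mathbb F^k$. Map $\Z^{nk}$ onto $G$ by sending the basis vector $(i,u)$ to the element $u$ of the $i$-th factor. Each character $\chi$ of $G$ then defines a point $\theta(\chi)\in\T^{nk}$. Let $b$ be the convolution kernel on $\ell^p(G)$ whose symbol is $m_{A'}(\theta(\chi))$ for $\chi\ne1$ and $0$ for $\chi=1$.

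\begin{lemma}\label{lem:mass}
We have $\beta:=\sum_{x\in G}|b(x)|\gtrsim\sqrt N\log N$.
\end{lemma}

\begin{proof}
At time $s/2n$ the heat kernel on $G$ is the tensor power of $\rho_s=e^{-s}\delta_0+(1-e^{-s})/n$. Let $\tau_{i,u}$ be translation by $u$ in the $i$-th factor. Since the rows of $Y$ have sum zero, the difference operator attached to $A'$ acts on $G$ as $-\sum Z_{ij}Y(u,v)\tau_{i,u}\tau_{j,v}$. For the same reason
\[
b(x)=-\frac1{2n}\int_0^\infty e^{-2s}\sum_{i\ne j}Z_{ij}Y(x_i,x_j)\prod_{l\ne i,j}\rho_s(x_l)\,ds .
\]
Suppose that $I=\{i:x_i\ne0\}$ has $m$ elements, $4\le m\le k/2$. Only $i,j\in I$ contribute, so $b(x)=-b_mP(x)$, where $P(x)=\sum_{i,j\in I}Z_{ij}Y(x_i,x_j)$ and
\[
b_m\ge\frac1{2n^{m-1}}\int_0^\infty e^{-(k-m+2)s}(1-e^{-s})^{m-2}ds=\frac{(k-m+1)!\,(m-2)!}{2n^{m-1}\,k!}.
\]

Fix $I$ and choose $x$ uniformly with this support. Let $r$ be the number of $x_i$ in the last two blocks of $Y$, so that $\E r\ge m/2$. Condition on everything except the choices between these two blocks. Then $P$ is a Rademacher chaos of degree two with $\binom r2$ coefficients $\pm(nk)^{-1/2}$. Bonami's inequality $\|P\|_4\le3\|P\|_2$ \cite{Bo} and H\"older's inequality give $\|P\|_1\ge\frac19\|P\|_2\ge(r-1)/(9\sqrt{2nk})$. Hence $\E|P|\gtrsim m/\sqrt{nk}$.

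There are $\binom km(n-1)^m$ points with $m$ non-zero coordinates, and $(1-1/n)^m\ge\frac12$. Therefore
\[
\beta\gtrsim\sum_{m=4}^{k/2}\frac{n(k-m+1)}{m(m-1)}\cdot\frac m{\sqrt{nk}}\gtrsim\sqrt{nk}\,\log k.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}(b)}

Write $C=C_p\ge2$, so that $\frac1p-\frac12=\frac12-\frac1{C+1}$. This exponent is at least $\frac16$, and at least $\frac5{12}$ if $C\ge11$. For large $N$, part (a) thus settles the range $C\le2N^{1/3}\log N$. Assume from now on that $C>2N^{1/3}\log N$. Since $\log|G|\le N^{1/3}\log N$, we have $\log(C|G|)\le C$.

Let $A=\operatorname{diag}(1,-1,0)\oplus A'$. Apply Remark~\ref{rem:dL} to $\Gamma=\R^2\times\T\times G$, with probability measures on $\T=\R/\Z$ and $G$, and
\[
\theta_\varepsilon(\zeta,l,\chi)=\bigl(\varepsilon^2\zeta,\ \varepsilon l,\ \theta(\chi)\bigr).
\]
The limit symbol is $m_{A'}(\theta(\chi))$ if $\chi\ne1$. It is $0$ if $\chi=1$ and $l\ne0$. It is the symbol of $S=S_{\operatorname{diag}(1,-1)}$ at $\zeta$ if $\chi=1$ and $l=0$.

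Let $\psi=C\mathbf 1_{[0,1/C]}$ on $\T$ and $\varphi=|G|\delta_0$ on $G$; both have mean $1$. Take $F\in L^p(\R^2)$ of norm $1$. Then $\|F\otimes\psi\otimes\varphi\|_p^p=(C|G|)^{1/C}$, and the limit operator sends this function to
\[
SF(y)+F(y)\,\psi(t)\,|G|\,b(x).
\]
Since $b$ has sum zero, the mean over $G$ of $\bigl|w+z|G|b\bigr|$ is at least $\max\{|w|,|z|\beta-|w|\}\ge|z|\beta/2$ for all $z,w\in\C$. Integrate separately over $\{\psi=0\}$ and $\{\psi=C\}$, and let $\|SF\|_p$ tend to $C$, as \cite{GMSS} allows. We obtain
\[
\|R_A^2\|_p^p\,(C|G|)^{1/C}\ge(1-1/C)\,C^p+C^{1/C}(\beta/2)^p .
\]
Suppose that $\|R_A^2\|_p\le C$. Dividing by $C^{1/C}=C^{p-1}$ and using $\beta\ge2$ gives
\[
C-1+\frac\beta2\le C\,(C|G|)^{1/C}\le C+2\log C+2N^{1/3}\log N .
\]
By Lemma~\ref{lem:mass}, this forces $\log C>c_2\sqrt N\log N$ for an absolute $c_2>0$ and all large $N$. This proves Theorem~\ref{thm:lower}.\qed

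\end{document}
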